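\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact bounds on the mass and width of the molecule
$D_{s}^{+}D_{s}^{-}$ and the structure $X_{0}(4140)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The LHCb Collaboration has reported two scalar structures, $X(3960)$ and
$X_0(4140)$, in the $D_s^+D_s^-$ spectrum of the decay $B^+\to
D_s^+D_s^-K^+$. The second was interpreted as the hadronic molecule
$\mathcal{M}=D_s^+D_s^-$ on the basis of the sum rule estimates
$m=(4117\pm85)~\mathrm{MeV}$ and $\Gamma=(62\pm12)~\mathrm{MeV}$. We treat
$\mathcal{M}$ as a scattering pole generated by a local potential, and derive
bounds on $m$ and $\Gamma$ which hold at any strength of the interaction. For
an arbitrary superposition of attractive Yukawa forces, we prove that the
$S$-wave amplitude has no complex poles, so that $m\leq3936.7~\mathrm{MeV}$.
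For any attraction which falls off at a rate of at least $\mu_0$, we prove
that a resonance obeys $\Gamma\geq2\mu_0(1-4m_{D_s}^2/m^2)^{1/2}$, and that
the underlying pole-free strip is optimal. With $\mu_0=2m_\pi$, this gives
$\Gamma\geq164~\mathrm{MeV}$ at the mass of $X_0(4140)$, whose measured width
is $(67\pm18)~\mathrm{MeV}$. We extend the analysis to the coupled channels
$\eta_c\eta^{(\prime)}$ and $J/\psi\phi$, and bound the long-distance
$D_s^+D_s^-$ content of a resonance with arbitrary inner dynamics. Within
this framework $X_0(4140)$ is not the molecule $D_s^+D_s^-$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Int}

Decays of $B$ mesons have supplied many candidates for exotic states with the
quark content $c\overline{c}s\overline{s}$. Two of them were found by LHCb in
the $D_s^+D_s^-$ spectrum of the process $B^+\to D_s^+D_s^-K^+$ \cite{LHCb}.
The enhancement $X(3960)$ lies just above the threshold
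$2m_{D_s}=3936.7~\mathrm{MeV}$ \cite{PDG}. The second structure,
$X_0(4140)$, appears as a dip. When fitted as a resonance with
$J^{\mathrm{PC}}=0^{++}$, it has the parameters
\begin{eqnarray}
m_{\mathrm{exp}}&=&(4133\pm6\pm6)~\mathrm{MeV},\notag\\
\Gamma_{\mathrm{exp}}&=&(67\pm17\pm7)~\mathrm{MeV}.\label{eq:Data}
\end{eqnarray}
The dip can also be described by $J/\psi\phi$ rescattering, and its origin
remains unsettled \cite{LHCb,Dai}.

Agaev, Azizi and Sundu studied the molecule $\mathcal{M}=D_s^+D_s^-$ by means
of QCD sum rules \cite{AAS}. They obtained
\begin{equation}
m=(4117\pm85)~\mathrm{MeV},\quad\Gamma=(62\pm12)~\mathrm{MeV},
\label{eq:SR}
\end{equation}
where the decays to $D_s^+D_s^-$, $\eta_c\eta'$, $\eta_c\eta$ and
$J/\psi\phi$ contribute $46.5$, $4.9$, $7.7$ and $2.6~\mathrm{MeV}$ to the
width. On this basis they proposed $\mathcal{M}$ as a candidate for
$X_0(4140)$. Other sum rule analyses placed the same molecule near
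$3980~\mathrm{MeV}$, with errors of about $100~\mathrm{MeV}$, and assigned it
to $X(3960)$ \cite{Xin,Mutuk}. Lucha, Melikhov and Sazdjian showed that
factorizable diagrams of the type used in such calculations are matched by
two-meson states \cite{LMS}. Their argument questions the method, but does
not say which masses and widths a molecule can have.

Studies of the line shape relate $X(3960)$ to a bound or virtual
$D_s^+D_s^-$ state \cite{Bayar,Ji}. A recent coupled-channel fit attributes
the dip to a pole near the $J/\psi\phi$ threshold \cite{Yan}. Such fits
employ particular interactions, and therefore cannot exclude that a different
$D_s^+D_s^-$ force generates the state of Eq.~(\ref{eq:SR}).

It is often stated that pure attraction produces no $S$-wave resonance
\cite{JJ}. As a statement about poles this needs qualification. An attractive
square well has infinitely many complex poles \cite{Nuss}, and they can be
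narrow: Ref.~\cite{KH} displays one whose width is $0.27$ of its energy above
threshold. For $X_0(4140)$ this ratio is $0.34$. The general results known to
us do not settle the question either. Positivity of the effective range
\cite{Esposito,Germani} and the small compositeness of narrow resonances in
the effective range expansion \cite{KH} concern the vicinity of the
threshold, whereas the $D_s$ momentum at $X_0(4140)$ is $630~\mathrm{MeV}$.
The lower bounds on widths of Refs.~\cite{Harrell,Hitrik} allow for barriers,
and deteriorate as the potential becomes stronger.

In this article, we derive bounds which involve neither the strength of the
force nor an expansion in momentum. We prove that attractive meson exchanges
produce no complex $S$-wave poles at all. For much more general attractive
forces we find the optimal pole-free strip, and then include open channels
with different thresholds and reduced masses. These are exact results of
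scattering theory with local, energy-independent potentials. That the
molecule admits such a description is our physical assumption. We neglect the
Coulomb force and the widths of the mesons.

The paper has the following structure. In Sec.~\ref{sec:Mass}, we bound the
mass of $\mathcal{M}$ and compare the result with the sum rule value. The
width of the decay to $D_s^+D_s^-$ is treated in Sec.~\ref{sec:Width}. The
channels $\eta_c\eta^{(\prime)}$ and $J/\psi\phi$ are added in
Sec.~\ref{sec:Coupled}. Section~\ref{sec:Disc} contains a discussion and our
conclusions.

\section{Mass of the molecule $\mathcal{M}=D_s^+D_s^-$}
\label{sec:Mass}

A scalar state of two pseudoscalar mesons is a pure $S$ wave. Its radial
function satisfies
\begin{equation}
u''+[k^2+W(r)]u=0,\qquad k^2=\frac{s}{4}-m_{D_s}^2,\label{eq:Schr}
\end{equation}
where $W=-m_{D_s}V$ is positive for an attractive potential $V$. A state is a
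solution with $u(0)=0$ which behaves as $e^{ikr}$ at large $r$. Its mass and
width are defined by $\sqrt{s}=m-i\Gamma/2$. Bound and virtual states have
imaginary $k$, whereas a resonance has
\begin{equation}
k=p-i\kappa,\qquad p>0,\quad\kappa>0.\label{eq:k}
\end{equation}

Parity forbids the exchange of one pseudoscalar meson between $D_s^+$ and
$D_s^-$. Scalar and vector exchanges between a particle and its antiparticle
are both attractive. This leads us to the potentials
\begin{equation}
W(r)=\int_{\mu_0}^\infty e^{-\mu r}d\sigma(\mu),\quad
G\equiv\int\frac{d\sigma(\mu)}{\mu^2}<\infty,\label{eq:ClassA}
\end{equation}
where $\mu_0>0$ and $\sigma$ is any positive measure. The Yukawa potential
$e^{-\mu_0r}/r$ corresponds to $d\sigma=d\mu$, so any sum of attractive
Yukawa terms is included.

We write the outgoing solution as $e^{ikr}h(r,z)$, with $z=-2ik$. Then
$h''-zh'=-Wh$, and iteration gives Martin's series \cite{Martin}
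\begin{equation}
h(r,z)=1+\sum_{n\geq1}(-1)^n\int e^{-\lambda_nr}\prod_{i=1}^n
\frac{d\sigma(\mu_i)}{\lambda_i(\lambda_i+z)},\label{eq:Series}
\end{equation}
where $\lambda_i=\mu_1+\cdots+\mu_i$. On a compact subset of the $z$ plane
cut along $(-\infty,-\mu_0]$, there is a $c>0$ such that $|\lambda+z|\geq
c\lambda$ for all $\lambda\geq\mu_0$. Also $\lambda_i\geq\mu_i$, and the sum
of $\prod\lambda_i^{-1}$ over permutations of the $\mu_i$ equals
$\prod\mu_i^{-1}$. The $n$th term is therefore bounded by $(G/c)^n/n!$. Hence
the Jost function $F(z)=h(0,z)$ is analytic in the cut plane, is real for
$z>0$, and tends to $1$ as $z\to+\infty$. The $S$ matrix is
$e^{2i\delta}=F(-z)/F(z)$, and the states are the zeros of $F$ \cite{Newton}.

Let us first suppose that $\sigma$ has finite total mass $|\sigma|$. We
insert into Eq.~(\ref{eq:Series}) the decomposition
\begin{equation}
\prod_{i=1}^n\frac{1}{\lambda_i+z}=\sum_{l=1}^n
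\frac{(-1)^{l-1}}{\lambda_l+z}\prod_{i\neq l}\frac{1}{|\lambda_i-\lambda_l|}.
\end{equation}
For $i>l$, put $\lambda_i=\lambda_l+\lambda'_{i-l}$. The corresponding
denominators become $\lambda'_{i-l}(\lambda'_{i-l}+\lambda_l)$, and the total
sign is $-(-1)^{n-l}$. The sum over $n-l$ thus rebuilds $-F(\lambda_l)$, and
we get
\begin{equation}
F(z)=1-\int\frac{F(x)}{x+z}\,d\nu(x).\label{eq:ND}
\end{equation}
Here the measure $\nu$ is defined by
\begin{equation}
\int\chi\,d\nu=\sum_{l\geq1}\int
\frac{\chi(\lambda_l)\,d\sigma(\mu_1)\cdots d\sigma(\mu_l)}
{\lambda_l\prod_{i<l}\lambda_i(\lambda_l-\lambda_i)}\label{eq:nu}
\end{equation}
for bounded functions $\chi$. Since
$|\lambda_l-\lambda_i|\geq|l-i|\mu_0$, the $l$th term has total mass at most
$|\sigma|^l/[\mu_0^{2l-1}l!(l-1)!]$. Thus $\nu$ is finite, and the
rearranged series converges absolutely. Equation~(\ref{eq:ND}) is the known
relation between the Jost function and the left-hand discontinuity
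\cite{Martin,NW}. What matters for us is that $\nu$ is positive.

We now multiply Eq.~(\ref{eq:ND}) by the same equation at $-z$, and use
\begin{equation}
\frac{1}{(x+z)(y-z)}=\frac{1}{x+y}\left[\frac{1}{x+z}+\frac{1}{y-z}\right].
\end{equation}
In each of the two resulting terms, one integration is performed by
Eq.~(\ref{eq:ND}) itself. The double integral then equals $\int
2xF(x)[1-F(x)](x^2-z^2)^{-1}d\nu$. Its part linear in $F$ cancels the single
integrals, which leaves
\begin{equation}
F(z)F(-z)=1-2\int\frac{xF(x)^2}{x^2+4k^2}\,d\nu(x).\label{eq:Product}
\end{equation}
The function $F(x)$, which changes sign when bound states are present, enters
only through its square. In particular,
\begin{equation}
\mathrm{Im}[F(z)F(-z)]=8\,\mathrm{Im}\,k^2\int
\frac{xF(x)^2\,d\nu(x)}{|x^2+4k^2|^2}.
\end{equation}
For $\sigma\neq0$ the integral is strictly positive, because if $F$ vanished
$\nu$-almost everywhere, Eq.~(\ref{eq:ND}) would give $F\equiv1$. Hence
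$F(z)\neq0$ when $k^2$ is not real. A zero at real $k\neq0$ is impossible as
well, since the outgoing solution and its complex conjugate have a nonzero
Wronskian. So $F$ has no zeros with $\mathrm{Im}\,z\neq0$.

If $|\sigma|$ is infinite, we restrict $\sigma$ to $[\mu_0,\Lambda]$. By
dominated convergence in Eq.~(\ref{eq:Series}), the truncated Jost functions
tend to $F$ uniformly on compact sets as $\Lambda\to\infty$. As
$F\not\equiv0$, Hurwitz's theorem shows that $F$ again has no zeros with
$\mathrm{Im}\,z\neq0$.

We have proved that \emph{for every potential of the form
(\ref{eq:ClassA}), all $S$-wave poles lie on the imaginary $k$ axis}. The
molecule is then a bound or virtual state, and
\begin{equation}
m\leq2m_{D_s}=3936.7~\mathrm{MeV}.\label{eq:MassBound}
\end{equation}
For a single exponential, the statement reduces to the classical fact that
the zeros of a Bessel function of positive argument, regarded as a function
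of its order, are real \cite{Coulomb}.

A resonance defined through the phase shift is excluded too. Take $|\sigma|$
finite, and put $\varphi(x)=F(x)/(x^2+4k^2)$. Equation~(\ref{eq:ND}) gives
$F(\pm z)=\mathcal{E}\pm z\mathcal{O}$, with $\mathcal{E}=1-\int
x\varphi\,d\nu$ and $\mathcal{O}=\int\varphi\,d\nu$, so that
$k\cot\delta=\mathcal{E}/(2\mathcal{O})$. Eliminating the unity in
$\mathcal{E}$ by Eq.~(\ref{eq:ND}) at $z=y>0$, we find
\begin{equation}
\mathcal{E}=(y^2+4k^2)\varphi(y)+\int\frac{4k^2-xy}{x+y}\varphi(x)d\nu(x).
\end{equation}
Integration against $\varphi^*(y)d\nu(y)$ yields
\begin{equation}
\frac{\mathrm{Im}(\mathcal{E}\mathcal{O}^*)}{4\,\mathrm{Im}\,k^2}
=\int|\varphi|^2d\nu+\int_0^\infty\!dr
\left|\int e^{-xr}\varphi\,d\nu\right|^2>0.
\end{equation}
Letting $\mathrm{Im}\,k^2\to0$, we see that $k\cot\delta$ is a nondecreasing
function of $k^2$ between its poles. This property survives the limit
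$\Lambda\to\infty$. The phase shift therefore never rises through
$90^\circ$.

It remains to compare Eq.~(\ref{eq:MassBound}) with the sum rule value. The
latter is the square root of the average of $s$ over $s<s_0$, with the weight
$\rho(s)e^{-s/M^2}$. Here $\rho$ is the spectral density, $M^2$ the Borel
parameter and $s_0$ the continuum threshold. Consider a current which creates
the meson pair at a point, and suppose that there is no bound state. With
nonrelativistic phase space, $\rho\propto\sqrt{t}/|F|^2$, where $t=4k^2$
\cite{Newton}. By Eq.~(\ref{eq:Product}), $|F|^2$ is nondecreasing in $t$,
whereas
\begin{equation}
\frac{|F|^2}{t}=\frac{F(0)^2}{t}+2\int\frac{F(x)^2d\nu(x)}{x(x^2+t)}
\end{equation}
is nonincreasing. Thus $\rho\sqrt{t}$ is nondecreasing and $\rho/\sqrt{t}$ is
nonincreasing, also in the limit $\Lambda\to\infty$. Multiplying a weight by
a nondecreasing function cannot lower the average of $t$. It follows that
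\begin{equation}
\frac{I_{1/2}}{I_{-1/2}}\leq\langle t\rangle\leq\frac{I_{3/2}}{I_{1/2}},
\qquad I_a=\int_0^{t_0}t^ae^{-t/M^2}dt,
\end{equation}
where $t_0=s_0-4m_{D_s}^2$. At the central point of Ref.~\cite{AAS},
$M^2=3.5~\mathrm{GeV}^2$ and $s_0=21.5~\mathrm{GeV}^2$, the two ratios are
$1.253$ and $2.868~\mathrm{GeV}^2$. With $4m_{D_s}^2=15.498~\mathrm{GeV}^2$,
we obtain
\begin{equation}
4092~\mathrm{MeV}<\sqrt{\langle s\rangle}<4286~\mathrm{MeV}.
\label{eq:Window}
\end{equation}
This interval contains $4117~\mathrm{MeV}$. A sum rule mass of this size is
therefore what an attractive two-meson continuum gives without any resonance.

\section{Width of the decay $\mathcal{M}\to D_s^+D_s^-$}
\label{sec:Width}

Attractive potentials outside the class (\ref{eq:ClassA}) can have complex
poles. To bound their widths, we assume only that
\begin{equation}
W>0,\qquad W'\leq-\mu_0W\qquad(r>r_c),\label{eq:ClassB}
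\end{equation}
for some $r_c\geq0$. In other words, $e^{\mu_0r}W(r)$ does not increase. The
parameter $\mu_0$ plays the role of the mass of the lightest exchanged
system.

Let $k$ be given by Eq.~(\ref{eq:k}) with $2\kappa<\mu_0$. In this strip the
outgoing solution exists \cite{Newton}, and we normalize it by
$e^{-ikr}u\to1$. We introduce
\begin{equation}
w=u'-iku,\qquad j=\mathrm{Im}(u^*u'),
\end{equation}
so that $j$ is proportional to the radial flux. Equation~(\ref{eq:Schr})
becomes $w'=-ikw-Wu$, and hence
\begin{eqnarray}
(|u|^2)'&=&2\kappa|u|^2+2\,\mathrm{Re}(u^*w),\notag\\
(|w|^2)'&=&-2\kappa|w|^2-2W\,\mathrm{Re}(u^*w),\notag\\
j'&=&2p\kappa|u|^2.\label{eq:Three}
\end{eqnarray}
Consider the combination
\begin{equation}
Z=|u|^2+\frac{|w|^2}{W}-\frac{j}{p}
=\frac{|w|^2}{W}-\frac{\mathrm{Im}(u^*w)}{p}.
\end{equation}
It is an analogue, for complex energy, of Sonin's function \cite{Szego}.
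Monotonicity of a potential was used in a related way to locate eigenvalues
of the Zakharov--Shabat system \cite{KS}. From Eqs.~(\ref{eq:ClassB}) and
(\ref{eq:Three}), we get
\begin{equation}
Z'=-(W'+2\kappa W)\frac{|w|^2}{W^2}\geq0.
\end{equation}

To find the limit of $Z$ at infinity, we use
\begin{equation}
w(r)=\int_r^\infty e^{ik(r'-r)}W(r')u(r')dr'.
\end{equation}
Because $W(r')\leq W(r)e^{-\mu_0(r'-r)}$, this gives $w=O(We^{\kappa r})$.
Then $Z=O(We^{2\kappa r})$ tends to zero. A nondecreasing function with zero
limit is nonpositive, and we arrive at
\begin{equation}
j\geq p\left(|u|^2+\frac{|w|^2}{W}\right).\label{eq:Flux}
\end{equation}
Together with the last of Eqs.~(\ref{eq:Three}), this implies
$j'\leq2\kappa j$. The function $je^{-2\kappa r}$ therefore decreases to its
limit $p$:
\begin{equation}
j(r_1)e^{-2\kappa r_1}\geq j(r_2)e^{-2\kappa r_2}\geq p,
\quad r_c<r_1<r_2.\label{eq:Mono}
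\end{equation}
Equation~(\ref{eq:Mono}) also holds if $W\geq0$ has downward jumps or a
finite range, provided $e^{\mu_0r}W$ does not increase. Indeed, such a $W$ is
a limit of smooth potentials obeying Eq.~(\ref{eq:ClassB}) in the norm
$\int_{r_1}^\infty e^{2\kappa r}|W|dr$, and the Volterra equation for $u$
makes $u$ and $u'$ continuous in this norm.

Now let $r_c=0$, with $\int rW\,dr<\infty$. A state has $j(0)=0$, which
contradicts Eq.~(\ref{eq:Mono}). The same contradiction arises for a hard
core, or for any real boundary condition at $r_c>0$. Thus \emph{every
resonance satisfies}
\begin{equation}
2\kappa\geq\mu_0,\label{eq:Strip}
\end{equation}
\emph{whatever the strength of the potential}.

This strip cannot be enlarged at any $p$. To see this, take
$W=ge^{-\mu_0r}$ for $r<L$ and $W=0$ for $r>L$. Let $h$ and $F$ refer to the
untruncated exponential. For $r<L$ the regular solution is
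$F(z)e^{-ikr}h(r,-z)-F(-z)e^{ikr}h(r,z)$. By Eq.~(\ref{eq:Series}), near
$z_0=-\mu_0-2ip$ the pole condition $w(L)=0$ reads
\begin{equation}
e^{-(z+\mu_0)L}=C(z)\left[1+O(e^{-\mu_0L})\right],
\end{equation}
where $C(z)=z(z+\mu_0)F(z)/[gF(-z)]$. According to Sec.~\ref{sec:Mass},
$C(z_0)$ is finite and nonzero. Put $L=\pi n/p$ and $z=z_0-\xi/L$. As the
integer $n$ grows, the condition tends to $e^\xi=C(z_0)$, uniformly for
bounded $\xi$. By Hurwitz's theorem, there are poles which converge to
$k=p-i\mu_0/2$.

Let us express Eq.~(\ref{eq:Strip}) through $m>2m_{D_s}$ and $\Gamma$. The
imaginary and real parts of $k^2=s/4-m_{D_s}^2$ give
\begin{equation}
\Gamma=\frac{8p\kappa}{m},\qquad
p^2-k_m^2=\frac{\Gamma^2}{64p^2}(m^2-4p^2),
\end{equation}
where $k_m^2=m^2/4-m_{D_s}^2$. For $p<k_m$ the two sides of the second
equality would have opposite signs. Hence $p\geq k_m$, and
\begin{equation}
\Gamma\geq2\mu_0\sqrt{1-\frac{4m_{D_s}^2}{m^2}}.\label{eq:WidthBound}
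\end{equation}

The lightest hadronic system which $D_s^+$ and $D_s^-$ can exchange is a pair
of pions. We therefore use $\mu_0=2m_{\pi^0}=270~\mathrm{MeV}$, and find
\begin{eqnarray}
\Gamma&\geq&158~\mathrm{MeV}\quad\text{at }m=4117~\mathrm{MeV},\notag\\
\Gamma&\geq&164~\mathrm{MeV}\quad\text{at }m=4133~\mathrm{MeV}.
\label{eq:Numbers}
\end{eqnarray}
Here and below we read Eqs.~(\ref{eq:Data}) and (\ref{eq:SR}) as pole
parameters. The second bound exceeds $\Gamma_{\mathrm{exp}}$ by five times
its combined error. It becomes $620~\mathrm{MeV}$ if the range is set by
$\phi$ exchange. Conversely, a width of $62~\mathrm{MeV}$ is possible only
for $m<3963~\mathrm{MeV}$.

Equation~(\ref{eq:Mono}) is informative even if nothing is known about the
region $r<r_c$. There the pair may couple to compact states and to any open
or closed channels. Let $P$ be the total probability inside a radius $R>r_c$,
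and let $B_1$ be the fraction of the outgoing flux at $R$ carried by
$D_s^+D_s^-$. For the density $|u|^2$, the flux of this channel is $\Gamma
j/(2p\kappa)$. Conservation of probability then gives $P=j(R)/(2p\kappa
B_1)$. On the other hand, $\int_{r_c}^R|u|^2dr=[j(R)-j(r_c)]/(2p\kappa)$. For
a pole with $2\kappa<\mu_0$, we conclude that
\begin{equation}
\frac{1}{P}\int_{r_c}^R|u|^2dr\leq B_1\left[1-e^{-2\kappa(R-r_c)}\right].
\label{eq:Weight}
\end{equation}
Equality holds when $W=0$ for $r>r_c$. Thus \emph{the two-meson weight
outside the core never exceeds that of freely escaping decay products}. For
$X_0(4140)$ one has $2\kappa=110~\mathrm{MeV}$, and a shell of thickness
$1~\mathrm{fm}$ holds at most the fraction $0.43B_1$ of the probability.

\section{Channels $\eta_c\eta'$, $\eta_c\eta$ and $J/\psi\phi$}
\label{sec:Coupled}

A quarter of the width in Eq.~(\ref{eq:SR}) comes from hidden-charm decays.
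Transitions to these channels might delay the escape of the mesons. In
addition, form factors flatten the potential at short distances, where
Eq.~(\ref{eq:ClassB}) then fails. We treat the two effects together.

\subsection{Bound for coupled channels}

Let $u$ be a column of $S$-wave functions with $u(0)=0$, which satisfies
\begin{equation}
u''+[K^2+W(r)]u=0,\qquad K=\mathrm{diag}(k_i),
\end{equation}
and is outgoing in every channel. All channels are open, that is,
$k_i=p_i-i\kappa_i$ with $p_i,\kappa_i>0$. The matrix $W$ is real, symmetric,
continuous and piecewise smooth for $r>0$, with $\int r\|W\|dr<\infty$. We
assume that it is diagonal for $r\geq R$, where each element obeys
Eq.~(\ref{eq:ClassB}) with $\mu_0>2\kappa_i$.

We choose a reference momentum $k_0=p_0-i\kappa_0$, with $\kappa_0>0$, and
define real diagonal matrices $\Delta$ and $\epsilon$ by
\begin{equation}
k_i^2-k_0^2=\Delta_i-i\epsilon_i.
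\end{equation}
In each channel we require either $\Delta_i>0$ or $k_i=k_0$. For $r\leq R$,
the matrix $U=W+\Delta$ is supposed to satisfy
\begin{equation}
U>0,\qquad\epsilon^2\leq\tau^2U,\qquad W'\leq\omega(r)U,\label{eq:ClassC}
\end{equation}
with a constant $\tau\geq0$ and a function $\omega\geq0$. The number
$\Omega=\int_0^R\omega\,dr$ measures the total outward force. We call the
interaction barrier-free if $W>0$ and $W'\leq0$ as matrices. In this case
Eq.~(\ref{eq:ClassC}) holds with
\begin{equation}
\Omega=0,\qquad\tau=\max_{\Delta_i>0}\frac{|\epsilon_i|}{\sqrt{\Delta_i}},
\label{eq:tau}
\end{equation}
regardless of the size of $W$.

Put $w=u'-ik_0u$, so that $w'=-ik_0w-(U-i\epsilon)u$. We define
$a=u^\dagger u$, $b=w^\dagger U^{-1}w$ and $N=a+b$. For a nontrivial solution
$N>0$ at $r>0$. Differentiation gives
\begin{eqnarray}
N'&=&2\kappa_0(a-b)+2\,\mathrm{Re}(iw^\dagger U^{-1}\epsilon u)\notag\\
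&&-\,w^\dagger U^{-1}W'U^{-1}w.
\end{eqnarray}
The second condition in Eq.~(\ref{eq:ClassC}) means that
$\|U^{-1/2}\epsilon\|\leq\tau$. The middle term is thus bounded in modulus by
$2\tau\sqrt{ab}\leq\tau N$. The last term is at least $-\omega b$. With
$\alpha=2\kappa_0+\tau$, we get
\begin{equation}
N'\geq4\kappa_0a-(\alpha+\omega)N.
\end{equation}
The total flux $j=\mathrm{Im}(u^\dagger u')$ vanishes at the origin and obeys
\begin{equation}
0\leq j'=\sum_i2p_i\kappa_i|u_i|^2\leq\gamma a,\quad
\gamma=\max_i2p_i\kappa_i.
\end{equation}

Consider the ratio $q=j/N\geq0$. It tends to zero at the origin, where
$j=O(r^3)$ and $N\geq a\simeq|u'(0)|^2r^2$. Since $0\leq a/N\leq1$, the two
preceding inequalities imply
\begin{equation}
q'\leq(\gamma-4\kappa_0q)\frac{a}{N}+(\alpha+\omega)q\leq\Phi(q)+\omega q,
\end{equation}
where $\Phi(q)=\max(\gamma-4\kappa_0q,0)+\alpha q$. We divide by $\Phi$, use
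$\Phi\geq\alpha q$, and integrate:
\begin{equation}
\int_0^{q(R)}\frac{dq}{\Phi(q)}\leq R+\frac{\Omega}{\alpha}.
\label{eq:Inner}
\end{equation}

A lower bound on $q(R)$ comes from the outer region. For $\Delta_i>0$, the
Cauchy--Schwarz inequality gives at $r=R$
\begin{equation}
\frac{|w_i|^2}{W_{ii}+\Delta_i}\leq\frac{|u_i'-ik_iu_i|^2}{W_{ii}}
+\frac{|k_i-k_0|^2}{\Delta_i}|u_i|^2.
\end{equation}
Let $c_i=1+|k_i-k_0|^2/\Delta_i$, with $c_i=1$ if $k_i=k_0$. Applying
Eq.~(\ref{eq:Flux}) to each channel, we find $N(R)\leq\sum_ic_ij_i(R)/p_i$.
In terms of the flux fractions $B_i=j_i(R)/j(R)\geq0$, this reads
\begin{equation}
q(R)\geq\overline{p}\equiv\Big(\sum_i\frac{B_ic_i}{p_i}\Big)^{-1}
\geq\min_i\frac{p_i}{c_i}.
\end{equation}
The integral in Eq.~(\ref{eq:Inner}) is elementary. Whenever
$4\kappa_0\overline{p}\geq\gamma$, which is true in all cases below, \emph{a
pole can exist only if}
\begin{equation}
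R+\frac{\Omega}{\alpha}\geq\frac{\ln(4\kappa_0/\alpha)}{4\kappa_0-\alpha}
+\frac{1}{\alpha}\ln\frac{4\kappa_0\overline{p}}{\gamma}.\label{eq:Radius}
\end{equation}
For a barrier-free interaction, the right-hand side depends only on the
kinematics and the fractions $B_i$.

\subsection{Application to $X_0(4140)$}

For the $D_s^+D_s^-$ channel alone we take $k_0=k$. Then $\tau=0$,
$\overline{p}=p$ and $\gamma=2p\kappa$, and Eq.~(\ref{eq:Radius}) becomes
\begin{equation}
2\kappa R+\Omega\geq\ln4.
\end{equation}
For a barrier-free core, Eq.~(\ref{eq:WidthBound}) therefore holds with
$\mu_0$ replaced by $\min(\mu_0,\ln4/R)$. In particular, the bounds
(\ref{eq:Numbers}) are unchanged by any monotonic flattening of the potential
within $1~\mathrm{fm}$. To reproduce the central values in
Eq.~(\ref{eq:Data}), one would need $R\geq2.49~\mathrm{fm}$.

\begin{table}[tbp]
\begin{tabular}{|c|c|c|c|c|c|}
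\hline\hline
Channel & $p_i$ & $\kappa_i$ & $\Delta_i$ & $\epsilon_i$ & $p_i/c_i$\\
\hline
$D_s^+D_s^-$ & $0.6315$ & $0.0548$ & $0.3706$ & $0.0173$ & $0.4186$\\
$\eta_c\eta'$ & $0.5435$ & $0.0498$ & $0.2678$ & $0.0022$ & $0.3737$\\
$\eta_c\eta$ & $0.8673$ & $0.0298$ & $0.7262$ & $-0.0002$ & $0.5354$\\
$J/\psi\phi$ & $0.2035$ & $0.1275$ & $0$ & $0$ & $0.2035$\\
\hline\hline
\end{tabular}
\caption{Channel parameters at $\sqrt{s}=(4133-33.5i)~\mathrm{MeV}$, with
$k_0=k_{J/\psi\phi}$. Momenta are in $\mathrm{GeV}$, and $\Delta_i$,
$\epsilon_i$ in $\mathrm{GeV}^2$. The masses of $D_s$, $\eta_c$, $\eta'$,
$\eta$, $J/\psi$ and $\phi$ are $1968.35$, $2983.9$, $957.78$, $547.86$,
$3096.9$ and $1019.46~\mathrm{MeV}$ \cite{PDG}.}
\label{tab:Param}
\end{table}

In a channel with meson masses $m_a$ and $m_b$, we use
\begin{equation}
k_i^2=\frac{[s-(m_a+m_b)^2][s-(m_a-m_b)^2]}{4s}.
\end{equation}
The values at the central point of Eq.~(\ref{eq:Data}) are collected in
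Table~\ref{tab:Param}. All of them satisfy $2\kappa_i<2m_{\pi^0}$. In what
follows the interaction is barrier-free.

We first add $\eta_c\eta'$ and $\eta_c\eta$, and choose
$k_0=k_{\eta_c\eta'}$. Then $\tau=0.0472~\mathrm{GeV}$,
$\alpha=0.1467~\mathrm{GeV}$, $\gamma=0.0692~\mathrm{GeV}^2$ and
$\overline{p}\geq0.5435~\mathrm{GeV}$. The two terms in Eq.~(\ref{eq:Radius})
amount to $5.83$ and at least $3.04~\mathrm{GeV}^{-1}$. For any fractions
$B_i$, this gives
\begin{equation}
R\geq1.7~\mathrm{fm}.
\end{equation}

With all four channels we choose $k_0=k_{J/\psi\phi}$, so that
$\tau=0.0285~\mathrm{GeV}$ and $\alpha=0.2835~\mathrm{GeV}$. Identifying the
$B_i$ with the branching fractions $(0.754,0.079,0.125,0.042)$ of
Ref.~\cite{AAS}, we get $\overline{p}=0.408~\mathrm{GeV}$. The two terms are
now $2.59$ and $3.88~\mathrm{GeV}^{-1}$, and
\begin{equation}
R\geq1.27~\mathrm{fm}.\label{eq:R4}
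\end{equation}
Without any information on the $B_i$, the bound is $R\geq0.79~\mathrm{fm}$.
This weakest case corresponds to a state which decays only to $J/\psi\phi$.

Recall that $R$ is the extent of the channel transitions and of the flattened
core, since diagonal tails of arbitrary strength are allowed beyond it. A
transition from $D_s^+D_s^-$ to a hidden-charm channel requires the exchange
of a charmed meson, whose Compton wavelength is about $0.1~\mathrm{fm}$. The
radius in Eq.~(\ref{eq:R4}) is an order of magnitude larger.

\section{Discussion and conclusions}
\label{sec:Disc}

We have derived bounds on the mass and width of the molecule
$\mathcal{M}=D_s^+D_s^-$ which do not depend on the strength of the
interaction. If the force is a superposition of attractive Yukawa terms, the
molecule cannot lie above $3936.7~\mathrm{MeV}$. This excludes the whole
interval $(4117\pm85)~\mathrm{MeV}$ of Ref.~\cite{AAS}, and leaves only the
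lower ends of the intervals in Refs.~\cite{Xin,Mutuk}. No conflict with the
sum rule itself arises, because Eq.~(\ref{eq:Window}) shows that a
nonresonant continuum gives a Borel average of the same size.

For the wider class (\ref{eq:ClassB}), resonances are possible, but one at
the mass of $X_0(4140)$ is at least $164~\mathrm{MeV}$ wide. The four decay
channels of Ref.~\cite{AAS}, with the fractions found there, cannot produce
the central values of Eq.~(\ref{eq:Data}) through any barrier-free
interaction with $R<1.27~\mathrm{fm}$. Even with arbitrary inner dynamics,
the outer $D_s^+D_s^-$ weight of the state is limited by
Eq.~(\ref{eq:Weight}). The proofs use no property of the $D_s$ mesons other
than their mass and the assumed form of the force. They apply equally to
other $S$-wave molecules proposed above the thresholds of their constituents.

These statements are not theorems of QCD. Nonlocal or energy-dependent
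forces, closed channels and higher partial waves are covered only by
Eq.~(\ref{eq:Weight}), and only if they act on the pair within $r_c$. The
radii in Sec.~\ref{sec:Coupled} refer to the central values of the data and
to the four channels considered. They also assume that transitions vanish
beyond $R$. For an indefinite matrix $W$, one has to use
Eq.~(\ref{eq:Radius}) with the appropriate $k_0$, $\tau$ and $\Omega$.

The hypotheses also indicate what $X_0(4140)$ could be, if it is a state at
all. It may be a compact state, or be bound in a closed channel such as
$D_s^*\overline{D}{}_s^*$. It may also be a pole on another sheet of the
$J/\psi\phi$ threshold, as in the fit of Ref.~\cite{Yan}. It cannot be
generated by the $D_s^+D_s^-$ attractions studied here. A molecule formed by
the meson exchanges (\ref{eq:ClassA}) is a bound or virtual state, and of the
two LHCb structures it can account only for the threshold enhancement
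$X(3960)$.

\end{document}
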